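\documentclass[aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Two-Sided Bounds on Pair Production in the Whole Reissner-Nordstr\"om Spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the emission of charged scalars from a Reissner-Nordstr\"om black hole without taking a near horizon, near extremal or large charge limit. For every mode that has a potential barrier, and hence for every spontaneously produced pair, we prove that the exact mean number lies between two values of the semiclassical tunneling formula. They are evaluated at the separation constants $l(l+1)$ and $l(l+1)+1/2$, and the constant $1/2$ cannot be lowered. It follows that the Schwinger factor of the electric field on the horizon is an exact upper bound on the mean number of pairs in each mode. The total discharge rate of an extremal black hole is determined with an explicit relative error of order $1/(Q\sqrt{q^2-m^2})$. The proof uses two monotone quantities on a line in the complex radial plane, and it also bounds the superradiance of neutral scalars by rotating black holes.
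\end{abstract}

\maketitle

\section{Introduction}

A charged black hole loses its charge through the Schwinger mechanism~\cite{Schwinger} and the Hawking radiation~\cite{Hawking, Gibbons}. In the Reissner-Nordstr\"om (RN) background both effects are encoded in the connection coefficients of a confluent Heun equation, for which no elementary expression is known. Chen, Kim, Lin, Sun and Wu~\cite{Chen} solved the problem in the AdS$_2\times S^2$ region near the horizon of a (near) extremal black hole of charge $Q$. For a scalar of mass $m$, charge $q$ and angular momentum $l$, their mean number of pairs is
\begin{equation}\label{NH}
|\beta|^2_{\rm NH}=\frac{\sinh(2\pi b)\sinh(\pi\tilde a-\pi a)}{\cosh(\pi a+\pi b)\cosh(\pi\tilde a-\pi b)},\qquad
a=qQ,\quad b^2=b_0^2-\Bigl(l+\frac12\Bigr)^2,\quad b_0=Q\sqrt{q^2-m^2}.
\end{equation}
Here $2\pi(\tilde a-a)$ is the distance of the frequency from the superradiant threshold in units of the temperature. The method has been extended to spinors, rotation and a cosmological constant~\cite{Ext}. It requires a low temperature, a frequency close to the threshold and a real $b$, and it leaves out the scattering between the throat and infinity.

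The explicit results for the whole spacetime are asymptotic. The tunneling exponent was found by Khriplovich~\cite{Khriplovich}, and the emission rate has been computed by the WKB method~\cite{Gabriel, Johnson} and by worldline instantons~\cite{LinShiu, Brown}. The Heun connection coefficients can be written as instanton series~\cite{Bonelli}. In the work closest to ours, Rakic~\cite{Rakic} matched these connection formulae to the WKB result. He obtained the spectrum of a large near extremal black hole across the threshold, and the total rate at leading order in large $Q$. Rigorous bounds valid at finite parameters are also known~\cite{Visser, BV, BNV}. They are one-sided, and those that contain the barrier integral also contain further terms depending on the potential.

In this paper we bound the exact mean number from both sides at all values of the black hole parameters. Let $n$ be the mean number of particles emitted in a mode of frequency $\omega>m$, and let $x=(\omega-qQ/r_+)/T_H$, with $r_+$ the horizon radius and $T_H$ the Hawking temperature. Let $S(\lambda)$ be the classical tunneling action~(\ref{action}) for squared angular momentum $\lambda$. Whenever the mode has a barrier, we show that
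\begin{equation}\label{main}
\boxed{\;\frac{1}{e^{x}+e^{S(\lambda_l+1/2)}}\;\le\; n\;\le\;\frac{1}{e^{x}+e^{S(\lambda_l)}},\qquad \lambda_l=l(l+1).\;}
\end{equation}
This covers every mode in the pair production window
\begin{equation}\label{window}
m<\omega<qQ/r_+,
\end{equation}
where $|\beta|^2=(1-e^x)\,n$, and it covers the modes above the threshold up to the top of the barrier. For an extremal black hole one sets $e^x=0$.

The expressions in Eq.~(\ref{main}) have the form of Kemble's approximation~\cite{Kemble}, as does the spectrum of Ref.~\cite{Rakic}. The two separation constants are Langer's value $(l+1/2)^2$~\cite{Langer} shifted by $\pm1/4$. The new statement is that they enclose the exact answer, with no small parameter and no remainder term. The continuation around the horizon used below is familiar from Refs.~\cite{DR, Monodromy}. The two monotone quantities are adaptations of Hille's Green transform~\cite{Hille} and of Sonin's energy function~\cite{Szego}.

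Section II introduces the radial equation and the action. Section III derives two differential inequalities on a complex line. They give Eq.~(\ref{main}) for extremal black holes in Section IV and for non-extremal ones in Section V. Section VI contains the consequences for the Schwinger formula, the near horizon limit and the discharge rate, and Section VII concludes. Appendix A proves the estimates on which Section III rests, and Appendix B analyzes the action.

\section{Scalar Field in the RN Black Hole}

We use units $c=\hbar=G=1$ and treat the scalar as a probe. The background is
\begin{equation}
ds^2=-\frac{\Delta}{r^2}dt^2+\frac{r^2}{\Delta}dr^2+r^2d\Omega_2^2,\qquad
\Delta=(r-r_+)(r-r_-),\quad r_\pm=M\pm d,\quad d=\sqrt{M^2-Q^2},
\end{equation}
with $M\ge Q>0$ and electrostatic potential $Q/r$. For $\Phi=e^{-i\omega t}R(r)Y_{lj}$ the Klein-Gordon equation becomes
\begin{equation}\label{radial}
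\Delta\,\partial_r(\Delta\,\partial_rR)+W_{\lambda_l}R=0,\qquad
W_\lambda=K^2-\Delta\,(m^2r^2+\lambda),\qquad K=\omega r^2-qQr .
\end{equation}
We take $\omega>m\ge0$ and write $k=\sqrt{\omega^2-m^2}$ and $K_+=K(r_+)$. The single frequency with $K_+=0$ is excluded. The Boltzmann exponent is $x=2\pi K_+/d$. An extremal black hole emits only in the window~(\ref{window}), so for $d=0$ we assume $K_+<0$ and put $x=-\infty$. The flux
\begin{equation}
D=\Delta\,\im(R^*\partial_rR)
\end{equation}
is constant on each real interval that contains no horizon.

We say that a mode \emph{has a barrier} if $W_{\lambda_l}\le0$ somewhere in $r>r_+$. The same is then true of $W_\lambda$ for every $\lambda\ge\lambda_l$. All modes in the window have a barrier, because $K$ vanishes at $r=qQ/\omega>r_+$.

For such a mode and $\lambda\ge\lambda_l$, the quartic $W_\lambda$ has leading coefficient $k^2>0$ and satisfies $W_\lambda(0)=-\lambda Q^2\le0$. It is also positive on $(r_-,r_+)$ and at $r_+$. (This is immediate unless $m=\lambda=0$. In that case $W_\lambda=K^2$, whose only nonzero root is the barrier point.) Thus its four roots, counted with multiplicity, are real and ordered as
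\begin{equation}\label{roots}
r_1\le r_2\le r_-\le r_+<r_3\le r_4,\qquad r_2<r_+ .
\end{equation}
The tunneling action is
\begin{equation}\label{action}
S(\lambda)=2I(\lambda)+\max(x,0),\qquad I(\lambda)=\int_{r_3}^{r_4}\frac{\sqrt{-W_\lambda}}{\Delta}\,dr ,
\end{equation}
which increases with $\lambda$. In terms of $X\equiv n^{-1}-e^x$, Eq.~(\ref{main}) reads
\begin{equation}\label{mainX}
e^{S(\lambda_l)}\le X\le e^{S(\lambda_l+1/2)} .
\end{equation}

In the upper half plane we choose the branch $\sqrt{W_\lambda}\sim kr^2$ and define the phase
\begin{equation}
\Theta_\lambda(r)=\int_{r_4}^r\frac{\sqrt{W_\lambda}}{\Delta}\,dr .
\end{equation}
It is real for $r>r_4$. The square root equals $i|W_\lambda|^{1/2}$ on $(r_3,r_4)$ and is negative on $(r_2,r_3)$, so
\begin{equation}\label{ImTheta}
\im\Theta_\lambda=-I(\lambda)\qquad (r_+<r<r_3).
\end{equation}
The difference $\Theta_\lambda-\Theta_{\lambda'}$ has derivative $O(r^{-2})$ and is real at large positive $r$. Its imaginary part therefore vanishes as $|r|\to\infty$.

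\section{Boundary Condition and Flux Inequalities}

\subsection{Outer Boundary Condition}

We impose the outer boundary condition of Ref.~\cite{Chen}, now at the true spatial infinity. This is an irregular singular point of rank one. There is a solution, analytic in the upper half plane, with
\begin{equation}\label{out}
R=W_{\lambda_l}^{-1/4}e^{i\Theta_{\lambda_l}}\,[1+o(1)],\qquad \partial_rR=ikR\,[1+o(1)],
\end{equation}
as $|r|\to\infty$ in $0\le\arg r\le\pi$ (Ref.~\cite{Olver}, Chap.~7). It carries the flux $D=1$ in the exterior.

At the horizon we write $R=c_1R_1+c_2R_2$, where
\begin{equation}\label{hor}
R_{1,2}\simeq|K_+|^{-1/2}\exp\Bigl(\pm i\int\frac{K}{\Delta}\,dr\Bigr)
\end{equation}
and the integral is real for $r>r_+$. Flux conservation gives $|c_1|^2-|c_2|^2=\operatorname{sgn}K_+$. The greybody factor, the mean number of emitted particles~\cite{Hawking, Gibbons} and, in the window, the mean number of spontaneously produced pairs are
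\begin{equation}\label{defs}
\Gamma=1-\frac{|c_2|^2}{|c_1|^2}=\frac{\operatorname{sgn}K_+}{|c_1|^2},\qquad n=\frac{\Gamma}{e^x-1},\qquad |\beta|^2=-\Gamma=\frac1{|c_1|^2}.
\end{equation}
The last quantity is the ratio of transmitted to reflected flux used in Ref.~\cite{Chen}. Only $1/\Gamma$ and $1/n$ enter the argument, so we need not assume $c_1\ne0$.

\subsection{Equation on a Vertical Line}

We follow $R$ along the line $r=M+iy$, $y>0$, on which $\Delta=-\rho^2$ is real. Define
\begin{equation}
\rho=\sqrt{y^2+d^2},\qquad ds=\frac{dy}{\rho},\qquad \tau=\frac y\rho,\qquad g=\frac{1-\tau^2}{4},\qquad u=\sqrt\rho\,R .
\end{equation}
For $d>0$ we have $y=d\sinh s$ with $s\ge0$. For $d=0$ we have $y=e^s$ with $s$ real, and $\tau=1$, $g=0$. In Sections III--V and Appendix A, derivatives with respect to $s$ are denoted by primes. Since $\rho'=\tau\rho$ and $\tau'=1-\tau^2$, Eq.~(\ref{radial}) becomes
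\begin{equation}\label{line}
u''=\Bigl(Z_{\lambda_l}+\frac14+g\Bigr)u,\qquad Z_\lambda=\frac{W_\lambda(M+iy)}{\rho^2},\qquad Z_{\lambda+c}=Z_\lambda+c .
\end{equation}

Write $Z_\lambda=z\,e^{2i\varphi}$, with $z>0$ and $\varphi\to0$ as $y\to0$. Appendix A shows that the ordering~(\ref{roots}) implies $|\varphi|<\pi/2$ and
\begin{equation}\label{angles}
|\varphi'|\le\cos\varphi,\qquad |z'|\le2\tau z\cos\varphi,\qquad 4g\le\cos^2\varphi .
\end{equation}
The principal root is $\sqrt{Z_\lambda}=-\sqrt{W_\lambda}/\rho$, and hence
\begin{equation}\label{rate}
(\im\Theta_\lambda)'=\re\sqrt{Z_\lambda}=\sqrt z\cos\varphi .
\end{equation}

\subsection{First Inequality}

Let $z$ and $\varphi$ refer to $\lambda=\lambda_l$, and define real functions $F$ and $G$ by
\begin{equation}
e^{-i\varphi}u^*u'=-F+iG .
\end{equation}
Equation~(\ref{line}) gives
\begin{equation}
-F'=\cos\varphi\Bigl[|u'|^2+\Bigl(z+\frac14+g\Bigr)|u|^2\Bigr]+\varphi'G .
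\end{equation}
The bracket is at least $\sqrt{4z+1}\,|uu'|=\sqrt{4z+1}\sqrt{F^2+G^2}$. By the Cauchy-Schwarz inequality this is at least $2\sqrt z\,|F|+|G|$. The first bound in Eq.~(\ref{angles}) then absorbs the term $\varphi'G$ and leaves $-F'\ge2\sqrt z\cos\varphi\,|F|$. With Eq.~(\ref{rate}),
\begin{equation}\label{monoF}
\bigl(F\,e^{2\im\Theta_{\lambda_l}}\bigr)'\le0 .
\end{equation}

\subsection{Second Inequality}

Now let $Z=ze^{2i\varphi}$ refer to $\lambda=\lambda_l+1/4$, so that $u''=(Z+g)u$. Put
\begin{equation}
C=\cos\varphi,\qquad w=\sqrt{z+g},\qquad \nu=\frac{g}{z+g},\qquad E=\frac12\Bigl(w|u|^2+\frac{|u'|^2}{w}\Bigr),\qquad \tilde E=\frac12\Bigl(w|u|^2-\frac{|u'|^2}{w}\Bigr).
\end{equation}
Then $E^2=\tilde E^2+|uu'|^2$ and
\begin{equation}
E'=\frac{w'}{w}\,\tilde E+\re\Bigl[\frac{w^2+Z+g}{w}\,u\,u'^*\Bigr].
\end{equation}
It follows that $|E'|\le2\Lambda E$, where
\begin{equation}
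4\Lambda^2=\Bigl(\frac{w'}w\Bigr)^2+\frac{|w^2+Z+g|^2}{w^2}.
\end{equation}
Since $w^2+Z+g=2zCe^{i\varphi}+2g$, the second term equals $4[C^2(z+g)+g\nu(1-C^2)]$. For the first term we use $g'=-2\tau g$, the second bound in Eq.~(\ref{angles}), and convexity of the square:
\begin{equation}
\Bigl(\frac{w'}w\Bigr)^2\le\tau^2\bigl[(1-\nu)C+\nu\bigr]^2\le\tau^2\bigl[C^2+\nu(1-C^2)\bigr].
\end{equation}
The third bound in Eq.~(\ref{angles}) gives $\nu\le C^2/(4z+C^2)$. Adding the two terms and using $g+\tau^2/4=1/4$, we find
\begin{equation}\label{Lam}
\Lambda^2\le C^2\Bigl(z+\frac14\Bigr)+\frac{C^2(1-C^2)}{4(4z+C^2)} .
\end{equation}

We compare this with $\re\sqrt{Z+1/4}$. Let $H=|Z+1/4|$ and $H_0=z+\frac14\cos2\varphi$. Direct calculation gives
\begin{equation}
\Bigl(\re\sqrt{Z+\tfrac14}\Bigr)^2=C^2\Bigl(z+\frac14\Bigr)+\frac{H-H_0}2,\qquad H^2-H_0^2=\frac{C^2(1-C^2)}4 .
\end{equation}
From $|H_0|\le H\le z+1/4$ we get $0\le H+H_0\le(4z+C^2)/2$. Thus $(H-H_0)/2$ is at least the last term of Eq.~(\ref{Lam}), and $\Lambda\le\re\sqrt{Z_{\lambda_l+1/2}}$. Consequently
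\begin{equation}\label{monoE}
\bigl(E\,e^{2\im\Theta_{\lambda_l+1/2}}\bigr)'\ge0 .
\end{equation}

As $s\to\infty$ we have $\varphi\to0$ and $w\simeq k\rho$. Equation~(\ref{out}) gives $u'\simeq-k\rho u$ and $k\rho|u|^2\simeq e^{-2\im\Theta_\lambda}$ for either value of $\lambda$. Both monotone quantities therefore tend to one, and everywhere on the line
\begin{equation}\label{key}
F\,e^{2\im\Theta_{\lambda_l}}\ge1,\qquad E\,e^{2\im\Theta_{\lambda_l+1/2}}\le1,\qquad F\le|uu'|\le E .
\end{equation}
It remains to evaluate $F$ at the foot of the line.

\section{Extremal Black Holes}

For $d=0$ the line ends on the horizon, which is an irregular singular point of rank one. The solutions~(\ref{hor}) and their derivatives keep their asymptotic forms in $0\le\arg(r-M)\le\pi/2$~\cite{Olver}.

Near $r=M$ both $\sqrt{W_\lambda}$ and $K$ tend to $K_+<0$. Hence
\begin{equation}\label{regular}
\frac{\sqrt{W_\lambda}-K}{\Delta}=-\frac{m^2r^2+\lambda}{\sqrt{W_\lambda}+K}
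\end{equation}
is regular there. Together with Eq.~(\ref{ImTheta}), this shows that for any fixed $\lambda\ge\lambda_l$
\begin{equation}
|K_+|\,|R_{1,2}|^2\simeq\exp\bigl[\mp2\bigl(\im\Theta_\lambda+I(\lambda)\bigr)\bigr].
\end{equation}
As $y\to0$ we have $\im\Theta_\lambda\simeq-|K_+|/y$, so $R_1$ grows exponentially and $R_2$ decays. For the growing solution $u'\simeq-(|K_+|/y)\,u$, and $\varphi\to0$. Therefore
\begin{equation}
\lim_{y\to0}F\,e^{2\im\Theta_\lambda}=|c_1|^2e^{-2I(\lambda)}=\frac{e^{-S(\lambda)}}{|\beta|^2}.
\end{equation}
We insert $\lambda=\lambda_l$ and $\lambda=\lambda_l+1/2$ and use Eq.~(\ref{key}). For all $m<\omega<q$ and all $l$,
\begin{equation}\label{ext}
e^{-S(\lambda_l+1/2)}\le|\beta|^2\le e^{-S(\lambda_l)} .
\end{equation}
This is Eq.~(\ref{main}) at zero temperature.

\section{Non-Extremal Black Holes}

\subsection{Flux Between the Horizons}

For $d>0$ the line ends at the regular point $r=M$ between the horizons. There $\varphi=\tau=0$ and $\partial_r=-i\partial_y$, so
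\begin{equation}
F(0)=-d^2\,\re(R^*\partial_yR)=-D_{\rm int},
\end{equation}
where $D_{\rm int}$ is the constant flux of the continued solution on $(r_-,r_+)$.

The solutions~(\ref{hor}) are now Frobenius series with leading terms $(r-r_+)^{\pm ix/4\pi}$. Passing above $r_+$ multiplies their squared moduli by $e^{\mp x/2}$. With Eq.~(\ref{defs}),
\begin{equation}
D_{\rm int}=\operatorname{sgn}K_+\bigl(|c_1|^2e^{-x/2}-|c_2|^2e^{x/2}\bigr)
=\frac{e^{-x/2}}\Gamma-\Bigl(\frac1\Gamma-1\Bigr)e^{x/2}=-e^{-x/2}X .
\end{equation}

\subsection{Mean Number}

The residue of $\sqrt{W_\lambda}/\Delta$ at $r_+$ is $-|K_+|/2d=-|x|/4\pi$. Equation~(\ref{ImTheta}) then gives $\im\Theta_\lambda(M)=-I(\lambda)-|x|/4$, and so
\begin{equation}\label{foot}
F(0)\,e^{2\im\Theta_\lambda(M)}=X\,e^{-2I(\lambda)-(x+|x|)/2}=X\,e^{-S(\lambda)} .
\end{equation}
By Eq.~(\ref{key}) this is at least one for $\lambda=\lambda_l$ and at most one for $\lambda=\lambda_l+1/2$. This proves Eq.~(\ref{mainX}) and completes the proof of Eq.~(\ref{main}). In the window, the counterpart of Eq.~(\ref{NH}) for the whole spacetime is
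\begin{equation}\label{beta}
\frac{1-e^x}{e^x+e^{S(\lambda_l+1/2)}}\le|\beta|^2\le\frac{1-e^x}{e^x+e^{S(\lambda_l)}} .
\end{equation}

\subsection{Optimality of the Shift}

The shift $1/2$ in Eq.~(\ref{mainX}) cannot be replaced by a smaller constant $c$. Take $m=0$, and let $Q/M\to0$ and $\omega\to qQ/r_+$ within the window at fixed $\kappa=\omega d$. The left side of Eq.~(\ref{foot}) depends continuously on the parameters, so a bound with shift $c$ would survive in this limit.

In the limit $K=\omega\Delta$, and $Z_\lambda=\kappa^2\cosh^2s+\lambda$ is real. Let $V=Z_{\lambda_l}+1/4+g$ and $h=-u'/u>0$. Then $-F'/F=h+V/h$, and
\begin{equation}
\ln X-S(\lambda_l)=\int_0^\infty\Bigl[2\sqrt V-2\sqrt{Z_{\lambda_l}}+\frac{(h-\sqrt V)^2}{h}\Bigr]ds .
\end{equation}
For $\kappa\to\infty$ at fixed $s$, the Liouville-Green expansion (Ref.~\cite{Olver}, Chap.~10) gives $h=\sqrt V+\tau/2+o(1)$. The integrand is positive, and $\kappa$ times it tends to
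\begin{equation}
\frac{1/4+g+\tau^2/4}{\cosh s}=\frac{1}{2\cosh s}.
\end{equation}
Fatou's lemma gives $\liminf\kappa\,[\ln X-S(\lambda_l)]\ge\pi/4$. On the other hand, for $c\ge0$,
\begin{equation}
S(\lambda_l+c)-S(\lambda_l)=2\int_0^\infty\bigl(\sqrt{Z_{\lambda_l}+c}-\sqrt{Z_{\lambda_l}}\bigr)ds\le\frac{\pi c}{2\kappa}.
\end{equation}
Hence $c\ge1/2$.

\subsection{Rotating Black Holes}

In the Kerr-Newman background with spin parameter $a_K$, the radial equation has the form~(\ref{radial}) with
\begin{equation}
d^2=M^2-Q^2-a_K^2,\qquad K=\omega(r^2+a_K^2)-a_Kj-qQr,
\end{equation}
and with $\lambda_l$ replaced by the nonnegative spheroidal separation constant. The proof used only this form and the ordering~(\ref{roots}).

Suppose $K(r_+)<0$ and $K(r_-)\le0$. Then $K$ has a zero in $r\le r_-$ and a zero in $r>r_+$, and $W_\lambda\le0$ at both. Also $W_\lambda>0$ between the horizons and at $r_+$, so the ordering~(\ref{roots}) holds. Equation~(\ref{beta}), with $x=2\pi K_+/d$, then bounds the amplification factor $|\beta|^2$. For $q=0$ we have $K(r_-)=K(r_+)-4M\omega d$, so every superradiant mode of a neutral scalar with $\omega>m$ is covered.

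\section{Schwinger Formula and Discharge Rate}

Throughout this section $\omega$ lies in the window~(\ref{window}). The action at $\lambda=0$ is Khriplovich's exponent~\cite{Khriplovich},
\begin{equation}\label{S0}
S_0\equiv S(0)=\frac{2\pi(\omega-k)}{k}\,\bigl[qQ-M(\omega-k)\bigr].
\end{equation}
Appendix B rederives it and shows that, at any temperature,
\begin{equation}\label{slope}
\frac{dS}{d\lambda}\ge\frac{\pi}{\sqrt{b_0^2+2\lambda}}\quad(\lambda>0),\qquad
\frac{dS}{d\lambda}\le\frac{\pi}{\sqrt{b_0^2-\lambda}}\quad\Bigl(0<\lambda\le\frac{b_0^2}4\Bigr).
\end{equation}

\subsection{Individual Modes}

Since $M\le r_+<qQ/\omega$, the bracket in Eq.~(\ref{S0}) is at least $qQk/\omega$. Also $\omega-k\ge m^2/2\omega$, so $S_0\ge\pi m^2qQ/\omega^2\ge\pi m^2r_+^2/qQ$. Integrating the first bound in Eq.~(\ref{slope}), we obtain
\begin{equation}\label{Schw}
|\beta|^2\le n\le\exp\Bigl[-S_0-\pi\Bigl(\sqrt{b_0^2+2l(l+1)}-b_0\Bigr)\Bigr]\le\exp\Bigl(-\frac{\pi m^2r_+^2}{qQ}\Bigr).
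\end{equation}
The last expression appears in Ref.~\cite{Chen} as an approximation for $q\gg m$. Here it is an exact upper bound for every mode in the window.

If $\lambda_l+1/2\le b_0^2/4$, the second bound in Eq.~(\ref{slope}) gives $dS/d\lambda\le2\pi/(\sqrt3\,b_0)$ on $[\lambda_l,\lambda_l+1/2]$. Therefore
\begin{equation}\label{Langer}
n=\frac{1}{e^x+\exp\bigl[S\bigl((l+\frac12)^2\bigr)+\delta\bigr]},\qquad|\delta|\le\frac{\pi}{2\sqrt3\,b_0}<\frac1{b_0}.
\end{equation}
The error is uniform in the temperature and up to both ends of the window. By Eq.~(\ref{slope}) the exponent equals $S_0+\pi l(l+1)/b_0$ up to $O(1/b_0+l^4/b_0^3)$. Within the window, this proves the spectrum of Ref.~\cite{Rakic} and removes its restriction to near extremal black holes.

\subsection{Near Horizon Limit}

Let $M\to Q$ and $\omega\to q$ at fixed $Q$, $q$ and $m$. Appendix B shows that
\begin{equation}\label{limit}
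S(\lambda)\to2\pi\Bigl(a-\sqrt{b_0^2-\lambda}\Bigr)\quad(\lambda<b_0^2),\qquad S(\lambda)\to\infty\quad(\lambda>b_0^2).
\end{equation}
For $b^2>1/4$, every limit point of $\ln X$ therefore lies between $2\pi(a-\sqrt{b^2+1/4})$ and $2\pi(a-\sqrt{b^2-1/4})$. This interval contains the leading exponent $2\pi(a-b)$ of Eq.~(\ref{NH}), and its width limits the effect of the scattering outside the throat.

For $l(l+1)>b_0^2$ the mean number tends to zero in this limit. Before the limit is taken, Eq.~(\ref{beta}) gives a positive lower bound for every $l$, whether or not the Breitenlohner-Freedman bound of the throat is violated.

In Ref.~\cite{Chen} the mean number decreases when the temperature is turned on. This does not persist mode by mode away from the threshold. For $l=0$, $b_0^2\ge2$ and fixed $Q$ and $\omega$, Eqs.~(\ref{ext}), (\ref{beta}), (\ref{S0}) and (\ref{slope}) give
\begin{equation}
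\frac{|\beta|^2_{M>Q}}{|\beta|^2_{M=Q}}\ge\tanh\frac{|x|}2\;\exp\Bigl[\frac{2\pi(M-Q)(\omega-k)^2}{k}-\frac{\pi}{\sqrt3\,b_0}\Bigr],
\end{equation}
where $x$ refers to the non-extremal black hole. Scaling $M$ and $Q$ up together leaves the window unchanged, and for $m>0$ it makes this ratio exponentially large.

\subsection{Total Rate}

The bounds hold for all $l$, so they can be summed. Appendix B gives
\begin{equation}\label{sum}
\frac{b_0/\pi-1}{e^x+e^{S_0}}\le\sum_{l=0}^\infty(2l+1)\,n\le\Bigl(\frac{b_0}\pi+1+\frac1{\pi^2}\Bigr)e^{-S_0}.
\end{equation}
The number of pairs produced per unit time by an extremal black hole is therefore, for every $Q$ and every $q>m$,
\begin{equation}\label{total}
\frac{dN}{dt}=\Bigl(\frac{b_0}{\pi}+\epsilon\Bigr)\int_m^q\frac{d\omega}{2\pi}\,\exp\Bigl[-\frac{2\pi Q\,(\omega-k)(q-\omega+k)}{k}\Bigr],\qquad-1\le\epsilon\le1+\frac1{\pi^2}.
\end{equation}
For $m>0$ and $Q\to\infty$, the integral is dominated by the end $\omega=q$. There $k=k_q\equiv\sqrt{q^2-m^2}$ and $dS_0/d\omega=-4\pi Q(q-k_q)/k_q$. The leading term is
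\begin{equation}
\frac{dN}{dt}\simeq\frac{k_q^2}{8\pi^3(q-k_q)}\,e^{-2\pi Q(q-k_q)},
\end{equation}
in agreement with Eq.~(1.5) of Ref.~\cite{Rakic}.

\section{Conclusion}

We have enclosed the exact mean number of scalars emitted by an RN black hole between two semiclassical expressions, evaluated at $(l+1/2)^2\pm1/4$. The result holds in the whole spacetime, at any temperature and for any size of the black hole, provided the mode has a barrier. It makes the Schwinger formula an exact inequality. It also gives the spectrum in the window and the extremal discharge rate with explicit errors.

The argument rests on having two real turning points on each side of the horizons. Modes above the top of the barrier do not meet this condition and are not covered. They lie outside the pair production window, but they contribute to the thermal flux of a non-extremal black hole. Backreaction and fields with spin have not been considered.

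\appendix

\section{Estimates on the Vertical Line}

We prove Eq.~(\ref{angles}) for $y>0$. By Eq.~(\ref{roots}), the distances $\xi_i=|r_i-M|$ are positive and at least $d$. The angles $\theta_i=\arctan(y/\xi_i)$ thus lie in $(0,\pi/2)$ and satisfy $\sin\theta_i\le\tau$. Factorizing the quartic gives
\begin{equation}
z=\frac{k^2}{\rho^2}\prod_{i=1}^4\sqrt{\xi_i^2+y^2},\qquad\varphi=\frac{\delta_1+\delta_2}2,\qquad\delta_i=\theta_i-\theta_{i+2}\quad(i=1,2).
\end{equation}
Each $|\delta_i|$ is less than $\pi/2$ and at most $\arcsin\tau$, and so is $|\varphi|$. This gives $\cos^2\varphi\ge1-\tau^2=4g$, which is the third bound. Concavity of the cosine also gives
\begin{equation}\label{concave}
\cos\delta_1+\cos\delta_2\le2\cos\varphi .
\end{equation}

From $y'=\rho$ we have $\theta_i'=\sin2\theta_i/2\tau$. Any two angles in $[0,\pi/2]$ satisfy $|\cos(\theta+\tilde\theta)|\le\cos(\theta-\tilde\theta)$, so
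\begin{equation}
|\delta_i'|=\frac{|\sin\delta_i|}{\tau}\,|\cos(\theta_i+\theta_{i+2})|\le\cos\delta_i .
\end{equation}
With Eq.~(\ref{concave}) this is the first bound.

Finally define $\vartheta_i\in(0,\pi/2]$ by $\sin\theta_i=\tau\sin\vartheta_i$. Then
\begin{equation}
\frac{z'}z=\frac1\tau\sum_{i=1}^4\sin^2\theta_i-2\tau=-\frac\tau2\sum_{i=1}^4\cos2\vartheta_i
=-\tau\sum_{i=1}^2\cos(\vartheta_i+\vartheta_{i+2})\cos(\vartheta_i-\vartheta_{i+2}).
\end{equation}
The map $\vartheta\mapsto\arcsin(\tau\sin\vartheta)$ has derivative between $0$ and $1$, so $|\delta_i|\le|\vartheta_i-\vartheta_{i+2}|\le\pi/2$. Hence $|z'|/z\le\tau(\cos\delta_1+\cos\delta_2)\le2\tau\cos\varphi$, which is the second bound.

\section{The Hamilton-Jacobi Action}

Here $\omega$ lies in the window. With $A=qQ\omega-Mm^2$,
\begin{equation}
W_\lambda=k^2r^4-2Ar^3+(b_0^2-\lambda)r^2+2M\lambda r-Q^2\lambda .
\end{equation}

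\subsection{Value at $\lambda=0$}

We compute $\im\Theta_0$ on the negative real axis in two ways. Along the real axis, the barrier contributes $-I(0)$ and the horizons contribute $\pi$ times the sum of the residues. By Eq.~(\ref{regular}) these are the residues of $K/\Delta$, whose sum is $2M\omega-qQ$.

Along a large semicircle, $\sqrt{W_0}/\Delta=k+(2Mk-A/k)/r+O(r^{-2})$ gives $\pi(2Mk-A/k)$. Equating the two results yields $I(0)=\pi(2M\omega-qQ-2Mk+A/k)$, which is Eq.~(\ref{S0}).

\subsection{Dependence on $\lambda$}

The derivative of the action is a complete elliptic integral (Ref.~\cite{GR}, 3.147). In terms of the arithmetic-geometric mean,
\begin{equation}\label{AGM}
\frac{dS}{d\lambda}=\int_{r_3}^{r_4}\frac{dr}{\sqrt{-W_\lambda}}=\frac{\pi}{\operatorname{AGM}\bigl(\sqrt{p_1-p_2},\sqrt{p_1-p_3}\bigr)},
\end{equation}
where
\begin{equation}
p_1=k^2(r_1r_2+r_3r_4),\qquad p_2=k^2(r_1r_3+r_2r_4),\qquad p_3=k^2(r_1r_4+r_2r_3).
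\end{equation}
These satisfy $p_1>p_2\ge p_3$ and are the roots of the resolvent cubic
\begin{equation}\label{cubic}
f(p)=p^2(p-p_*)-4\lambda(\mu_1p-\mu_0),
\end{equation}
with
\begin{equation}
p_*=b_0^2-\lambda,\qquad\mu_1=MA-Q^2k^2,\qquad\mu_0=Q^2(A^2-k^2b_0^2)-k^2d^2\lambda .
\end{equation}

Write $W_0=b_0^2r^2(1-v_1r)(1-v_2r)$, where $0<v_i<1/r_+$ by Eq.~(\ref{roots}), and let $v=(v_1+v_2)/2$. Then $A=b_0^2v$ and $k^2=b_0^2v_1v_2$. We need three estimates:
\begin{align}
\mu_1&=b_0^2(Mv-Q^2v_1v_2)\ge\tfrac12b_0^2Q^2(v_1-v_2)^2\ge\max\bigl(0,\,2\mu_0/b_0^2\bigr),\label{e1}\\
\mu_1b_0^2-\mu_0&=b_0^4(Mv-Q^2v^2)+k^2d^2\lambda\le\tfrac12b_0^4+k^2d^2\lambda,\label{e2}\\
\mu_1+k^2d^2&\le b_0^2\bigl(M/r_++d^2/r_+^2\bigr)\le b_0^2.\label{e3}
\end{align}
The first uses $M\ge Q^2v_i$. The second uses $1-2Mv+Q^2v^2\ge0$. The third uses $d\le r_+$ and $M+d=r_+$.

\emph{Lower bound.} Let $p=b_0^2+\xi$ with $\xi\ge\lambda>0$. Equations~(\ref{e2}) and (\ref{e3}) give $\mu_1p-\mu_0\le b_0^4/2+b_0^2\xi<p^2/2$. Since $p-p_*\ge2\lambda$, we have $f(p)>0$, and so $p_1<b_0^2+\lambda$. The AGM is at most the root mean square of its arguments, and $p_1+p_2+p_3=p_*$. Hence
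\begin{equation}
\operatorname{AGM}^2\le\frac{3p_1-p_*}{2}\le b_0^2+2\lambda .
\end{equation}

\emph{Upper bound.} Let $\lambda\le b_0^2/4$. For $p\ge p_*\ge3b_0^2/4$, Eq.~(\ref{e1}) gives $\mu_1p-\mu_0\ge\mu_1b_0^2/4\ge\max(0,\mu_0/2)$. Thus $f(p_*)\le0$ and $p_1\ge p_*$. The same inequality at $p_1$ gives
\begin{equation}
4\lambda\mu_1p_1\le12\lambda(\mu_1p_1-\mu_0)=3p_1^2(p_1-p_*).
\end{equation}
The AGM is at least the geometric mean, so
\begin{equation}
\operatorname{AGM}^4\ge(p_1-p_2)(p_1-p_3)=3p_1^2-2p_*p_1-4\lambda\mu_1\ge p_*p_1\ge p_*^2 .
\end{equation}
These two bounds prove Eq.~(\ref{slope}).

\emph{Near horizon limit.} As $M\to Q$ and $\omega\to q$, we have $S_0\to2\pi(a-b_0)$ and $\mu_0,\mu_1\to0$. The roots of $f$ tend to $0$, $0$ and $p_*$, locally uniformly in $\lambda$. For $\lambda<b_0^2$, Eq.~(\ref{AGM}) tends to $\pi/\sqrt{b_0^2-\lambda}$. For $\lambda>b_0^2$ it diverges, because $p_1-p_2\to0$. Integration gives Eq.~(\ref{limit}).

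\subsection{Sum over Partial Waves}

Let $\Sigma=e^{S_0}\sum_l(2l+1)/X$. By Eqs.~(\ref{mainX}) and (\ref{slope}), $e^{S_0}/X\le U(\lambda_l)$, where
\begin{equation}
U(\lambda)=\exp\Bigl[-\pi\Bigl(\sqrt{b_0^2+2\lambda}-b_0\Bigr)\Bigr]
\end{equation}
is convex. The interval $[\,l^2-\frac12,(l+1)^2-\frac12\,]$ has length $2l+1$ and midpoint $\lambda_l$. Applying the midpoint inequality for $l\ge1$, we get
\begin{equation}
\Sigma\le1+\int_0^\infty U\,d\lambda=1+\frac{b_0}\pi+\frac1{\pi^2}.
\end{equation}

The lower bound $\Sigma\ge b_0/\pi-1$ is trivial for $b_0<\pi$, so assume $b_0\ge\pi$. Let $L_*=e^{-\pi(2-\sqrt3)b_0}$ and
\begin{equation}
L(\lambda)=\exp\Bigl[-2\pi\Bigl(b_0-\sqrt{b_0^2-\lambda}\Bigr)\Bigr]-L_*\qquad(0\le\lambda\le b_0^2/4),
\end{equation}
with $L=0$ for larger $\lambda$. This function is continuous and satisfies $0\le L\le1$. It is convex because $2\pi\sqrt{b_0^2-\lambda}\ge1$ on its support. Equations~(\ref{mainX}) and (\ref{slope}) give $e^{S_0}/X\ge L(\lambda_l+1/2)$. The trapezoidal rule with nodes $\lambda_l+1/2$ has weights $2l+1$ and overestimates the integral of a convex function. Thus
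\begin{equation}
\Sigma\ge\int_{1/2}^\infty L\,d\lambda\ge\frac{b_0}\pi-\frac12-\frac1{2\pi^2}-\Bigl(\frac{\sqrt3\,b_0}{2\pi}+\frac{b_0^2}4\Bigr)L_*>\frac{b_0}\pi-1 .
\end{equation}
In the last step, the product containing $L_*$ decreases for $b_0\ge\pi$ and is below $1/4$ at $b_0=\pi$.

Finally, $X\ge e^{S_0}$ implies $X^{-1}/(1+e^{x-S_0})\le n\le X^{-1}$. Combining this with the two bounds on $\Sigma$ gives Eq.~(\ref{sum}).

\end{document}
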